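\documentclass[onecolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Tr}{{\rm Tr}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{From a random walk to eigenstate thermalization in a single-mode spinor gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evidence for eigenstate thermalization of spin-1 atoms sharing one spatial mode has so far been numerical. Here we prove it to any prescribed accuracy, for the native spin-exchange interaction and suitably tuned static fields, with no disorder and no assumption of ergodicity. For large atom numbers, the eigenstate-to-eigenstate variations of every $k$-body observable in a complete energy window are an arbitrarily small fraction of its thermal fluctuations. Time averages are then thermal for most product states, and broad ensembles relax. The proof identifies a regime where the mean-field dynamics on the whole energy shell converges to an explicit process driven by a planar random walk.
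\end{abstract}

\maketitle

\paragraph{Introduction.}

The Eigenstate Thermalization Hypothesis (ETH) explains equilibrium in closed quantum systems by postulating that individual eigenstates look thermal\,\cite{eth}. It has seldom been derived for a given interacting Hamiltonian. It is a theorem for Wigner random matrices\,\cite{ces}. A weak form holds for translation-invariant lattices, but it reflects the vanishing thermal fluctuations of spatial averages and is also true of integrable models\,\cite{biroli}. Other rigorous results are conditional, and take as input classical ergodicity\,\cite{qe} or the behavior of correlation functions\,\cite{vikram}.

A single-mode spin-1 gas is among the simplest systems in which to ask for more. Evrard, Qu, Dalibard and Gerbier observed in it reversible oscillations and relaxation to a generalized Gibbs ensemble\,\cite{evrard}. They also found numerically, for $N=100$ atoms and two observables, that a wave packet thermalizes once a radio-frequency field makes the dynamics chaotic\,\cite{evrard,rautenberg}. Later simulations of a related spinor model found thermal eigenstates together with scars and regular states\,\cite{scars,lu}. Numerical work on other three-mode models ties ETH to classical ergodicity and shows the effect of a mixed phase space\,\cite{mori,nakerst}. This is the obstacle to a proof: the presence of chaotic orbits says nothing about the fraction of the energy shell that thermalizes.

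In this Letter, we overcome this obstacle for $N$ spin-1 bosons with the Hamiltonian
\begin{equation}
\hat H=\frac{U_s}{2N}\hat{\bs S}^2+q\,(\hat N_{+1}+\hat N_{-1})+\Omega\hat S_x+q_x\sum_{i=1}^N\hat s_{x,i}^2,\qquad U_s>0 .
\label{eq:H}
\end{equation}
The first three terms form the model of Ref.\,\cite{evrard}. The last is a one-body term, equivalent to a shift of $q$ and a coherent coupling between $m=+1$ and $m=-1$. We set $\hbar=U_s=1$.

Our argument builds on the rotor description of antiferromagnetic condensates\,\cite{barnett} and on the methods of quantum ergodicity\,\cite{qe}. The picture of an adiabatic invariant receiving kicks with random phases comes from plasma physics\,\cite{chirikov,buchner,delcourt}, and the randomization of phases by a large shear has been proved for standard maps\,\cite{blumenthal}. What we add is a regime of Eq.\,(\ref{eq:H}) in which this picture can be derived, and in which it describes the entire energy shell.

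\paragraph{Eigenstate thermalization.}

A $k$-body observable $\hat\cO$ is the average, over all sets of $k$ atoms, of a fixed symmetric Hermitian operator on $k$ spins. Consider the energy window $\cW=[N(e_*-w),N(e_*+w)]$, and let $|j\rangle$, $j=1,\dots,D$, be any orthonormal eigenbasis for the energies $E_j\in\cW$. We write $\Lim$ for $\limsup_{w\to0}\limsup_{N\to\infty}$. In this limit, $\cO_{\rm th}$ and $\Delta\cO_{\rm th}$ denote the micro-canonical mean and standard deviation of $\hat\cO$. An overline denotes an average over infinite time, and $h(\psi)$ is the mean-field energy per atom of the product state $|\psi\rangle^{\otimes N}$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix an integer $k\ge1$, an accuracy $\delta>0$ and a number $0<a<1$. There is a non-empty open set of fields $(q,q_x,\Omega)$, and for each of them an energy per atom $e_*$, all independent of $N$, such that $D$ grows as $N^2$ and the following holds for every $k$-body observable.}

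\emph{(i) Eigenstates are thermal, and no Bohr frequency $\nu$ carries a significant weight:}
\begin{equation}
\Lim\ \max_\nu\ \frac1D\sum_{E_i-E_j=\nu}\big|\langle i|\hat\cO|j\rangle-\cO_{\rm th}\delta_{ij}\big|^2\le\delta^2\,\Delta\cO_{\rm th}^2 .
\label{eq:eth}
\end{equation}

\emph{(ii) For the initial state $|\psi\rangle^{\otimes N}$, with $\psi$ drawn uniformly from $|h(\psi)-e_*|\le w$,}
\begin{equation}
\Lim\ \mathbb E_\psi\Big[\big(\overline{\langle\hat\cO\rangle_t}-\cO_{\rm th}\big)^2\Big]\le\delta^2\,\Delta\cO_{\rm th}^2 .
\end{equation}

\emph{(iii) For any initial density matrices supported in $\cW$ with $\Tr\hat\rho^2\le\kappa/D$,}
\begin{equation}
\Lim\ \overline{\big(\langle\hat\cO\rangle_t-\cO_{\rm th}\big)^2}\le\kappa\,\delta^2\,\Delta\cO_{\rm th}^2 .
\end{equation}

\emph{(iv) The first $k$ thermal moments of $n_0=N_0/N$ are within $\delta$ of those of the distribution}
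\begin{equation}
{\cal P}(n_0)\propto\sqrt{\frac{n_0-1+a^2}{n_0(1-n_0)}},\qquad 1-a^2<n_0<1 .
\label{eq:P}
\end{equation}

The case $\nu=0$ of (i) is the weak ETH to accuracy $\delta$. By Chebyshev's inequality, at most a fraction $\delta$ of the eigenstates deviate from $\cO_{\rm th}$ by more than $\sqrt\delta\,\Delta\cO_{\rm th}$, provided $\Delta\cO_{\rm th}\neq0$. Statement (ii) is thermalization as defined in Ref.\,\cite{evrard}. The normalization by $\Delta\cO_{\rm th}$ is essential. For a conserved quantity, such as $\hat S_z/N$ when $\Omega=q_x=0$, the left side of Eq.\,(\ref{eq:eth}) equals $\Delta\cO_{\rm th}^2$. The theorem therefore excludes any $k$-body constant of motion that varies on the energy shell, however small its fluctuations. The rest of the Letter and the Supplemental Material (SM) below give the proof.

\paragraph{Motion in a parabolic valley.}

We parametrize the fields by three small numbers $\sigma=a/Y$, $\ve$ and $\gamma$:
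\begin{equation}
\Omega=\gamma\sigma^2\ve,\quad q=2\sigma^2\Omega^2,\quad q_x=q+\frac{\Omega^2}{2}\Big(1-\frac{4\sigma^4\ve^2}{a^2}\Big),\quad e_*=q_x-\frac{\Omega^2}2+2\sigma^4\ve^2\Omega^2 .
\label{eq:fields}
\end{equation}
In the Cartesian basis, where $\psi_z$ is the amplitude of $m=0$ and $\bs S=-i\psi^*\times\psi$,
\[
h=\tfrac12\bs S^2+\Omega S_x+q|\psi_y|^2-(q_x-q)|\psi_x|^2+q_x .
\]
Up to a phase, a spinor with $|\bs S|<1$ reads $\psi=\cos\vartheta\,\bs n+i\bs p/(2\cos\vartheta)$. Here $\bs n$ is a real unit vector, $\bs p\perp\bs n$, $|\bs p|=\sin2\vartheta$ and $0\le\vartheta<\pi/4$. The pair $(\bs n,\bs p)$ is unique up to a common sign. One has $\bs S=\bs n\times\bs p$ and $i\psi^\dagger d\psi=\bs p\cdot d\bs n$, so these are the canonical variables of a rotor, with energy
\[
h=q_x-\frac{\Omega^2}2+\frac12|\bs p+\Omega\,\bs e_x\times\bs n|^2+2\sigma^2\Omega^2\Big(n_y^2+\frac{\ve^2n_x^2}{Y^2}\Big)+O(\Omega^2\bs p^2).
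\]
On the shell $h=e_*$ we must have $|\bs S|=O(\Omega)$. As $\gamma\to0$ we then find $|n_x|\le a+o(1)$ and $|n_y|\le\sigma\ve+o(1)$. The \emph{whole} shell thus lies in the chart $n_z>0$, where we set
\[
\bs n=\big(\sigma y,\ \sqrt C\sin\sigma\ve P,\ \sqrt C\cos\sigma\ve P\big),\qquad C=1-\sigma^2y^2,\qquad S_x=\Omega(2\sigma^2X-1).
\]
Writing the momentum conjugate to $n_x$ as $2\Omega\sigma^2\ve p_y$, we get $\bs p\cdot d\bs n=2\Omega\sigma^3\ve\,(P\,dX+p_y\,dy)$ up to an exact form. Moreover $h-e_*=4\sigma^4\ve^2\Omega^2(K-\frac12+\gamma^2K_1)$, with
\begin{equation}
K=\frac{|\bs x|^2}2,\qquad \bs x=\Big(\sqrt C\,\frac{\sin\sigma\ve P}{\sigma\ve},\ \frac yY,\ \frac{W}{\ve\sqrt C},\ \sqrt C\,p_y\Big),\qquad W=X-\frac{y^2}2 .
\label{eq:K}
\end{equation}
Both $\psi$ and $K_1$ are analytic in $(\bs x,\sigma,\ve,\gamma)$ near $|\bs x|=1$, including at $\sigma=\ve=\gamma=0$. We identify the shell with the sphere $S^3$ by radial projection.

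Until the last step we take $\gamma=0$ in $K+\gamma^2K_1$, and $t$ denotes the time of the flow of $K$. The phase-space volume is $\ve Y\,d^4x/n_z$, so the thermal measure has a density proportional to $1/n_z$ on $S^3$. For $Y\to\infty$ we have $n_0=n_z^2\to1-a^2x_2^2$, and $x_2$ has a density proportional to $[(1-x_2^2)/(1-a^2x_2^2)]^{1/2}$. This gives Eq.\,(\ref{eq:P}).

Equation (\ref{eq:K}) describes a particle in a narrow valley along the parabola $W=0$. For $Y=\infty$ it reduces to $K_\infty=\frac12(P^2+p_y^2+W^2/\ve^2)$, the Hamiltonian of a charge in a magnetic field reversal\,\cite{buchner}.

\paragraph{Adiabatic excursions and kicks.}

We introduce coordinates along and across the valley,
\[
(X,y)=(\eta^2/2,\eta)+r\,(1,-\eta)/\omega,\qquad\omega=\sqrt{1+\eta^2},\qquad ds=\omega\,d\eta,
\]
with momenta $p_s$ and $p_r$. We then define $v=\eta/Y$, $c=\sqrt{1-a^2v^2}$ and
\begin{equation}
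u=c\Big(p_s+rp_r\,\partial_s\ln\frac c{\sqrt\omega}\Big),\qquad\zeta=\zeta_1+i\zeta_2=\frac{\omega r}{\ve c}+ic\,p_r,\qquad b=\sqrt{\frac Y{2\omega}}\,\zeta .
\label{eq:coords}
\end{equation}
In these variables $2K=u^2+v^2+|\zeta|^2+O(\ve)$. Away from $v=0$, we have $(x_1,x_2)=(u\,{\rm sgn}\,v,\,v)+o(1)$ as $\ve\to0$ and $Y\to\infty$.

Let $u+iv=Re^{i\chi}$. An \emph{excursion} is the motion from $\chi=0$ to $\chi=\pi$, in which the particle leaves the vertex of the parabola, climbs one arm and returns. The reflection $y\to-y$ shifts $\chi$ by $\pi$ and preserves $b$, so both arms are governed by the same equations. We prove three facts in the SM.

\smallskip
(A) For all small $\ve$ and all large $Y$, there is a reference excursion $b_*(\chi)$, continuous in $\ve$, along which $\zeta=O(\ve\omega^{-3}+\ve Y^{-2})$ uniformly.

(B) For every $\ve>0$, exactly one orbit with $K_\infty=\frac12$ comes from $y=+\infty$ with $\zeta=O(\eta^{-3})$. It depends analytically on $\ve$.

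(C) Write $b-b_*(\chi)=\sqrt I\,e^{-i\phi}$. Let $\ve\to0$ and $Y\to\infty$ at arbitrary rates. Then, uniformly for initial $I$ in compact subsets of $(0,\infty)$, the action $I$ varies by $o(1)$ during an excursion, and the slow motion converges to
\begin{equation}
u^2+v^2+2I|v|=1,\qquad\frac{dt}{Y^2}=\frac{R^2|\sin\chi|\,d\chi}{c\,(R+I|\sin\chi|)} .
\label{eq:arc}
\end{equation}
With $\Lambda=Y^3/\ve$, the Jacobian of the map ${\cal T}$ from the initial to the final $(I,\phi)$ satisfies
\begin{equation}
\Lambda^{-1}{\cal T}'\to\Theta(I)\,{\sf E},\qquad{\sf E}=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\label{eq:shear}
\end{equation}
where $\Theta$ is analytic and not identically zero.
\smallskip

At the end of an excursion $b$ is continuous, while its reference value is reset. The amplitude $\sqrt Ie^{-i\phi}$ is therefore shifted by exactly
\[
\beta=b_*(\pi)-b_*(0).
\]
To use this kick we need a lower bound on it, which adiabatic expansions do not provide. We obtain one by analytic continuation from large $\ve$.

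Consider the orbit of (B) and set $\xi=1+\dot X$, which is non-negative by energy conservation. For $t\to-\infty$ we have $\dot y\sim-1/y$ and $\xi\sim1/(2y^2)$. The equations of motion $\ddot X=-W/\ve^2$ and $\ddot y=-y\ddot X$ give $\frac d{dt}(\dot y+y\xi)=\dot y\,\xi$. As long as $y$ decreases, it follows that
\begin{equation}
-\dot y=y\,\xi+\int_y^\infty\xi\,dy' .
\label{eq:identity}
\end{equation}
The integral is positive and cannot decrease as $y$ decreases. Hence $y$ falls monotonically to zero and crosses it transversally. The velocity $M(\ve)=\dot X$ at this crossing is therefore analytic on $(0,\infty)$.

Suppose that $M(\ve)=0$, so that $\xi=1$ at $y=0$. Let $y_1$ be the smallest $y>0$ at which $\xi=\frac12$. On $[0,y_1]$, Eq.\,(\ref{eq:identity}) gives $-\dot y\ge y/2+(y_1-y)/2=y_1/2$, so this interval is crossed in a time at most $2$. Meanwhile $\dot X$ changes by $\frac12$, and $|\ddot X|\le1/\ve$. This forces $\ve\le4$. Thus $M$ is not identically zero, and its zeros are isolated in $(0,\infty)$.

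Now pick an arbitrarily small $\ve_1$ with $M(\ve_1)\ne0$, and let $Y\to\infty$ at $\ve=\ve_1$. By (A) and the uniqueness in (B), the end of the reference excursion converges to the orbit just studied, and its beginning converges to the time-reversed orbit. At the vertex $\zeta_2=P$, so $|{\rm Im}\,\beta|\sim\sqrt{2Y}\,|M(\ve_1)|\to\infty$. On the other hand, at fixed $Y$, (A) gives $\beta=O(\ve\sqrt Y)\to0$ as $\ve\to0$. By the intermediate value theorem, every large $Y$ admits an $\ve<\ve_1$ with
\begin{equation}
|\beta|=1 .
\label{eq:tune}
\end{equation}
From now on, limits are taken along a sequence $\ve\to0$, $Y\to\infty$ that satisfies Eq.\,(\ref{eq:tune}) and on which $\beta$ converges.

\paragraph{Random phases and relaxation.}

Let $(I_n,\phi_n)$ be the variables at the start of excursion $n$, and $\alpha_n$ the phase at its end. By (C),
\begin{equation}
I_{n+1}=\big|\sqrt{I_n}\,e^{-i\alpha_n}+\beta\big|^2+o(1).
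\label{eq:walk}
\end{equation}
We claim that if $(I_0,\phi_0)$ has a fixed probability density, the phases $\alpha_0,\alpha_1,\dots$ converge in law to independent uniform angles, independent of $(I_0,\phi_0)$.

Assume this up to $\alpha_{n-1}$, and call $\bs\omega_n=(I_0,\phi_0,\alpha_0,\dots,\alpha_{n-1})$ the past. In the limit each of $I_0,\dots,I_n$ has a density. Up to an event of arbitrarily small probability, they all lie in a compact subset of $(0,\infty)$. There, Eq.\,(\ref{eq:shear}) and the chain rule give $\partial\bs\omega_n/\partial I_0=O(\Lambda^n)$ and
\[
\Lambda^{-n-1}\frac{\partial\alpha_n}{\partial I_0}=G_n(\bs\omega_n)+o(1),\qquad G_n=\prod_{j\le n}\Theta(I_j)\prod_{j<n}\Big[-2\sqrt{I_j}\,\sin(\alpha_j+\arg\beta)\Big].
\]
The function $G_n$ is continuous, and almost surely non-zero in the limit. Now translate $I_0$ by $\varsigma\Lambda^{-n-1}$, with $\varsigma$ a fixed real number. This changes the initial law by $o(1)$ in total variation, the past by $o(1)$, and $\alpha_n$ by $\varsigma G_n+o(1)$. Every limit law therefore satisfies
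\[
\mathbb E\big[\Phi(\bs\omega_n)e^{il\alpha_n}\big]=\mathbb E\big[\Phi(\bs\omega_n)e^{il\alpha_n}e^{il\varsigma G_n}\big]
\]
for bounded $\Phi$ and integer $l$. Averaging over a long interval of $\varsigma$ shows that this vanishes for $l\ne0$. The claim follows by induction.

In the limit, $\sqrt{I_n}$ is thus the distance to the origin of a planar random walk with isotropic unit steps. It defines a Markov process $Z=(u,v)$ in the unit disk. The point $Z$ follows the arcs (\ref{eq:arc}), alternately above and below $v=0$, and selects a new arc by Eq.\,(\ref{eq:walk}) each time it reaches $(\pm1,0)$. The duration $T(I)$ of an arc, in units of $Y^2$, is continuous and positive on $[0,\infty)$ and tends to zero at infinity. A centered planar walk of finite variance is recurrent\,\cite{chung}. Hence $\sum_nT(I_n)=\infty$, and $Z$ is defined for all times.

This process accounts for the whole shell. Indeed, the Liouville measure swept by the excursions is $(\ve/Y)\,dI\,d\phi\,dt$, and Eq.\,(\ref{eq:arc}) gives $dI\,dt/Y^2=du\,dv/c$. The total measure of the shell is $2\pi\ve Y\int dx_1dx_2/n_z\sim2\pi\ve Y\int du\,dv/c$. Excursions with $1/B\le I\le B$ therefore fill a limiting fraction of the shell that tends to one as $B\to\infty$.

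Label a thermally distributed point by its arm, the initial data $(I_0,\phi_0)$ of its excursion, and the elapsed time $Y^2t_e$. The law of these labels converges in total variation to the uniform law on $0<t_e<T(I_0)$. Applying the claim at fixed $t_e$, we conclude that $(u,v)$, as a function of $t/Y^2$, converges to $Z$ in finite-dimensional distributions. In particular $Z$ is stationary, with a density proportional to $1/c$.

We now show that correlations of $Z$ decay. For a bounded real function $f$ of zero mean, let $\Gamma(t)=\mathbb E[f(Z_0)f(Z_t)]$. Suppose that the spectral measure of $\Gamma$ has an atom at a frequency $\nu$. The mean ergodic theorem then provides a non-zero $\Psi\in L^2$ of zero mean with $\mathbb E[\Psi(Z_t)|Z_0]=e^{i\nu t}\Psi(Z_0)$. By stationarity this conditional expectation has the same norm as $\Psi(Z_t)$, so $\Psi(Z_t)=e^{i\nu t}\Psi(Z_0)$ almost surely. On the two half-disks we must then have $\Psi=e^{i\nu t_e}\Psi_\pm(I)$, with
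\[
\Psi_\mp(I')=e^{i\nu T(I)}\,\Psi_\pm(I)
\]
for almost every jump $I\to I'$. Jumps have a positive density on the open set where $\sqrt I$, $\sqrt{I'}$ and $1$ are the sides of a non-degenerate triangle. On any rectangle in this set, both sides of the equation are constant. Hence $\Psi_\pm$ are locally constant, and thus constant. Since $T$ is continuous and not constant, $\nu=0$ and $\Psi_+=\Psi_-$. The zero mean then gives $\Psi=0$, a contradiction. By Wiener's lemma,
\begin{equation}
\lim_{t_0\to\infty}\frac1{t_0}\int_0^{t_0}|\Gamma(t)|\,dt=0 .
\label{eq:mix}
\end{equation}

The fast variables relax sooner. In the time $t'=Yt/\ve$, Hamilton's equations for (\ref{eq:K}) converge uniformly to a rotation of $(x_3,x_4)$ at angular velocity $x_2$, with $x_1$ and $x_2$ frozen. Take a continuous function on $S^3$ with zero average under these rotations, and let $f^{(l)}$ be its Fourier components. Its limiting autocorrelation is $\sum_{l\ne0}\mathbb E[|f^{(l)}|^2e^{ilx_2t'}]$. This tends to zero by the Riemann--Lebesgue lemma, so Eq.\,(\ref{eq:mix}) holds for it too.

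\paragraph{From relaxation to thermal eigenstates.}

Let $f(\psi)$ be the mean value of a $k$-body observable in $|\psi\rangle^{\otimes N}$, viewed as a function on $S^3$. To treat all observables at the scale of their own fluctuations, we need the bound
\begin{equation}
\|f\|_{C^1(S^3)}\le{\rm const}\times\|f\|_{L^2(S^3)},
\label{eq:bernstein}
\end{equation}
uniformly for small $(\sigma,\ve,\gamma)$. We use an argument familiar from the theory of Bautin ideals\,\cite{yomdin}.

Choose a basis of the finite-dimensional space of $k$-body observables, and expand the corresponding functions in spherical harmonics. The vector $\bs c_l$ of their $l$th coefficients is holomorphic in $(\sigma,\ve,\gamma)$ in a fixed neighborhood of the origin. Its supremum $\epsilon_l$ there decays faster than any power of $l$. The ring of holomorphic germs is Noetherian, so the module generated by all the $\bs c_l$ is generated by some $\bs c_1,\dots,\bs c_L$. Cartan's division theorem states that a bounded element of such a module is a combination of the generators, with coefficients bounded on a fixed smaller neighborhood by a constant times the supremum of the element\,\cite{gunning}. The coefficients of any $f$ therefore obey $|f_l|\le{\rm const}\times\epsilon_l\max_{l'\le L}|f_{l'}|$. Summing over $l$ gives Eq.\,(\ref{eq:bernstein}).

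If $\Delta\cO_{\rm th}=0$, statements (i) and (iii) follow from the Cauchy--Schwarz inequality, and (ii) follows as below. Otherwise we normalize to $\cO_{\rm th}=0$ and $\Delta\cO_{\rm th}=1$. The thermal density is bounded above and below, so by Eq.\,(\ref{eq:bernstein}) $f$ lies in a fixed compact subset of $C(S^3)$. Write $f=f_0+f_1$, where $f_0$ is the average of $f$ under rotations of $(x_3,x_4)$.

We now fix the parameters in the following order. We first choose the averaging times in Eq.\,(\ref{eq:mix}) for the slow and for the fast limiting motions. We then go far enough along the sequence $(\ve,Y)$. Finally we take $\gamma>0$ small, which is a regular perturbation over these finite times. By compactness, one choice serves all $f$. We obtain two times $t_0$ and $t_1$ such that the thermal autocorrelations $\Gamma_i$ of $f_i$, under the mean-field flow of $h$, satisfy
\begin{equation}
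\frac2{t_i}\int_0^{t_i}|\Gamma_i(t)|\,dt<\frac{\delta^2}4,\qquad i=0,1 .
\label{eq:classical}
\end{equation}
We can ensure (iv) at the same time. Both properties persist for nearby $(\sigma,\ve,\gamma)$, which by Eq.\,(\ref{eq:fields}) cover an open set of fields.

For the passage to $N$ atoms, let $d_N=(N+1)(N+2)/2$ and $\hat T_f=d_N\int f(\psi)\,(|\psi\rangle\langle\psi|)^{\otimes N}d\psi$, with $d\psi$ the uniform probability measure. We use the following standard facts\,\cite{toeplitz}. For smooth $f$ and $g$ and bounded times, the operators $\hat T_f\hat T_g-\hat T_{fg}$ and $e^{i\hat Ht}\hat T_fe^{-i\hat Ht}-\hat T_{f(t)}$ tend to zero in norm as $N\to\infty$, where $f(t)$ follows the mean-field flow. So does $\hat\cO-\hat T_f$ when $f$ is the mean value of $\hat\cO$. Finally, $\Tr\hat T_f=d_N\int f$ and $\Tr\hat T_f^2\le d_N\int f^2$ for real $f$.

By approximation, these limits extend to bounded measurable functions in the norm $(\Tr\hat A^\dagger\hat A/d_N)^{1/2}$. For small $w$ the sets $h=e_*\pm w$ have measure zero. The projector $\hat\Pi$ on $\cW$ then approaches $\hat T_{\bs1}$ in the same norm, where $\bs 1$ is the indicator of $|h-e_*|\le w$. In particular $D/d_N$ has a positive limit.

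Set $\|\hat A\|^2=\Tr\hat A^\dagger\hat A/D$, and let $\hat A_\nu$ be the part of $\hat A$ that evolves as $e^{i\nu t}$. Different parts are orthogonal. For Hermitian $\hat A$ and every $\nu$, it follows that
\[
\|\hat A_\nu\|^2\le\Big\|\frac1{t_i}\int_0^{t_i}e^{-i\nu t}\hat A(t)\,dt\Big\|^2\le\frac2{t_i}\int_0^{t_i}\frac{|\Tr\,\hat A\hat A(t)|}D\,dt .
\]
Extend the splitting $f=f_0+f_1$ continuously off the shell, and take $\hat A=\hat T_{\bs1f_i}$. As $N\to\infty$ and then $w\to0$, the right side tends to the left side of Eq.\,(\ref{eq:classical}). The operator $\hat A=\hat\Pi\hat\cO\hat\Pi$ approaches the sum of these two operators, so $\Lim\max_\nu\|\hat A_\nu\|\le\delta$. This is (i).

For (ii), let $\hat\cO_0$ be the time average of $\hat\cO$. The square of its mean value in any state is at most the mean value of $\hat\cO_0^2$. The average of the initial product states is $\hat T_{\bs1}/\Tr\hat T_{\bs1}$, which approaches $\hat\Pi/D$ in trace norm. The expectation in (ii) is therefore at most $\|\hat A_0\|^2+o(1)$. For (iii), the Cauchy--Schwarz inequality gives
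\[
\overline{\langle\hat\cO\rangle_t^2}=\sum_\nu|\Tr\,\hat\rho_{-\nu}\hat A_\nu|^2\le D\,\Tr\hat\rho^2\ \max_\nu\|\hat A_\nu\|^2 .
\]
This completes the proof.

\medskip
In conclusion, spin-exchange collisions and static fields suffice to make a single-mode spin-1 gas thermalize, to any prescribed accuracy and for all $k$-body observables at once. The result has definite limits. The fields depend on $\delta$, and a small fraction of non-thermal eigenstates may remain. For a single product state we control the time average only. The tuning (\ref{eq:tune}) is obtained by continuity, and the proof gives no practical estimate of the required fields or atom number. It also uses the term $q_x$, so it does not cover the point $q_x=0$, $q=0.8\,U_s$, $\Omega=0.6\,U_s$ simulated in Ref.\,\cite{evrard}. Whether any fixed choice of fields achieves $\delta=0$ remains open.

\section*{Supplemental Material}

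\paragraph{Reduced Hamiltonian.}

On the shell $|W|\le\ve$. The particle is thus within a distance $\ve$ of the parabola, whose normal coordinates are valid up to distance one. In these coordinates
\[
P^2+p_y^2=p_r^2+\frac{p_s^2}{(1-r/\omega^3)^2},\qquad W=\omega r\Big(1-\frac{\eta^2r}{2\omega^3}\Big),\qquad\frac yY=v\Big(1-\frac r\omega\Big),
\]
and Eq.\,(\ref{eq:coords}) gives
\[
r=\frac{\ve c\,\zeta_1}\omega,\qquad p_r=\frac{\zeta_2}c,\qquad p_s=\frac uc+\ve\zeta_1\zeta_2\Big(\frac\eta{2\omega^4}+\frac{a^2v}{c^2Y\omega^2}\Big).
\]
Also $x_1^2=C[P^2+O(\ve^2/Y^2)]$. Substitution in Eq.\,(\ref{eq:K}), with $v^2/\omega^2=Y^{-2}(\eta/\omega)^2$, yields
\begin{equation}
2K=u^2+v^2+|\zeta|^2+\ve\,{\cal E},\qquad\nabla_\zeta{\cal E}\big|_{\zeta=0}=\omega^{-4}{\cal E}_1+Y^{-2}{\cal E}_2 .
\label{eq:E}
\end{equation}
Here ${\cal E}$, ${\cal E}_1$ and ${\cal E}_2$ are smooth functions of the bounded quantities $u,v,\zeta,1/\omega,\eta/\omega,1/Y,\ve$. The canonical one-form is $(u/c)\,ds+(2\ve/Y)\,{\rm Im}\,b\ d\,{\rm Re}\,b$.

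Define
\[
\ell=\sqrt{\sin^2\chi+Y^{-2}},\qquad g=\frac\omega{Y\ell}=\sqrt{R^2+\frac{1-R^2}{(Y\ell)^2}},\qquad z=\sqrt{2\ell}\;b,\qquad\mu=\frac\ve{(Y\ell)^3},
\]
so that $\zeta=\sqrt g\,z$. We use $\tau=\int_{\pi/2}^\chi d\chi/\ell$ as the time, and primes denote $\tau$ derivatives. An excursion corresponds to $|\tau|\le\tau_Y$. Direct integration gives $|\tau|=\ln(1/\ell)+O(1)$, hence
\begin{equation}
\mu\le\ve,\qquad\mu\asymp\ve\,e^{-3(\tau_Y-|\tau|)},
\label{eq:mu}
\end{equation}
where $\asymp$ means equality up to bounded factors.

Let $\cS$ be the class of functions that are bounded, with each of their derivatives, uniformly in $\ve$, $Y$ and $\tau$. The polynomials in $\ell$, $\cos\chi$, $\sin\chi/\ell$ and $1/(Y\ell)$ are closed under $\partial_\tau$, so they belong to $\cS$. They include $\ell'/\ell$ and $\mu'/\mu$. For $R$ bounded away from zero, ${\cal E}$ is thus in $\cS$ as a function of $(R,z,\tau)$.

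The shell is given by $R^2+g|z|^2+\ve{\cal E}=1$. Fix $B\ge0$ and consider $|z|^2\le\frac14+B\ell$. Without the term $\ve{\cal E}$, the left side has an $R$ derivative at least $2R$. It is at least $1$ for $R=1$, and at most $R^2+\frac14+B(R+1/Y)$ for $R\le1$. For small $\ve$ and large $Y$, there is therefore a unique root $R(z,\tau)\in\cS$, bounded away from zero.

The symplectic form is $(Y^2\ell gR/c)\,dR\wedge d\chi+(2\ve/Y)\,d\,{\rm Im}\,b\wedge d\,{\rm Re}\,b$. Restricting it to the shell gives
\begin{equation}
b'=-i\,\partial_{\bar b}\frac F{\mu\ell},\qquad F(z,\tau)=\int_{R(z,\tau)}^1\frac{gR}c\,dR,\qquad\frac{dt}{d\chi}=\frac{Y^2\ell gR}{c\,\partial_RK} .
\label{eq:reduced}
\end{equation}
By Eq.\,(\ref{eq:E}), $F\in F_0(|z|^2,\tau)+\ve\cS$, where $F_0\in\cS$ is obtained by dropping $\ve{\cal E}$. It vanishes at $z=0$, and $\partial F_0/\partial|z|^2$ is bounded below by a positive constant. Moreover $\nabla_zF(0,\tau)\in\bar\mu\,\cS$, with $\bar\mu=\mu+\ve Y^{-2}$.

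\paragraph{Reference excursion: proof of (A).}

Take $B=0$. Equation (\ref{eq:reduced}) reads
\[
\mu z'=V(z,\tau),\qquad V=-2i\,\partial_{\bar z}F+\mu\frac{\ell'}{2\ell}z .
\]
The map $z\mapsto V$ is uniformly invertible near zero. Starting from $z_{-1}=0$, define $z_n$ by $V(z_n,\tau)=\mu z_{n-1}'$. Induction gives $z_n-z_{n-1}\in\mu^n\bar\mu\,\cS$. Thus $z_n\in\bar\mu\,\cS$ and $\mu z_n'-V(z_n,\tau)\in\mu^{n+1}\bar\mu\,\cS$.

Let $z_*$ be the exact solution that equals $z_n$ at $\tau=0$. It depends continuously on $\ve$. Put $d=z_*-z_n$ and
\[
Q=F(z_n+d,\tau)-F(z_n,\tau)-\nabla_zF(z_n,\tau)\cdot d .
\]
While $d$ is small, $Q\asymp|d|^2$ and $d'=-(2i/\mu)\,\partial_{\bar d}Q+O(|d|)+O(\mu^n\bar\mu)$. The first term conserves $Q$, so
\[
\big|(\sqrt Q)'\big|\le c_0\sqrt Q+O(\mu^n\bar\mu).
\]
The constant $c_0$ does not depend on $n$, provided $\ve$ is small enough for the given $n$. For $3n>c_0$, Gronwall's inequality and Eq.\,(\ref{eq:mu}) give $d=O(\mu^n\bar\mu)$, so $d$ stays small on the whole excursion. Differentiating the equation for $d$ gives $\partial_\tau^jd=O(\mu^{n-j}\bar\mu)$ for $j\le n$. Hence $z_*$ and its first $n$ derivatives are $O(\bar\mu)$, which proves (A).

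The proof of (C) uses only a fixed finite number of derivatives. We fix $n$ larger than that number and understand $\cS$ accordingly.

\paragraph{Incoming orbit: proof of (B).}

By time reversal it suffices to treat outgoing orbits. For $Y=\infty$, use the time $\theta=(\eta+\eta^3/3)/\ve$. Set $\lambda=\ve\eta^2/\omega^4$, and let $v_\parallel=[1-\zeta_2^2-\zeta_1^2(1-\lambda\zeta_1/2)^2]^{1/2}$ be the velocity along the valley. The exact equations are
\begin{align*}
\frac{d\zeta_1}{d\theta}&=\frac{1-\ve\zeta_1/\omega^4}{v_\parallel}\,\zeta_2+\frac{\ve\eta}{\omega^4}\,\zeta_1,\\
\frac{d\zeta_2}{d\theta}&=-\frac{1-\ve\zeta_1/\omega^4}{v_\parallel}\,\zeta_1\Big(1-\frac{\lambda\zeta_1}2\Big)(1-\lambda\zeta_1)-\frac{\ve v_\parallel}{\omega^4}.
\end{align*}
Solutions with $\zeta=O(1/\theta)$ are therefore those of
\[
\zeta(\theta)=-\int_\theta^\infty e^{-i(\theta-\theta_1)}\Big[\frac{\zeta_1}{3\theta_1}-\frac{i\ve}{\omega^4}+{\cal R}(\zeta,\theta_1)\Big]d\theta_1 .
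\]
Here ${\cal R}(0,\theta)=0$, and $\nabla_\zeta{\cal R}=O(\theta^{-5/3})$ when $\zeta=O(1/\theta)$. After an integration by parts, the source term contributes $O(\theta^{-4/3})$. On any ball of the norm $\sup_{\theta\ge\theta_0}\theta|\zeta|$, the right side has Lipschitz constant $\frac13+o(1)$ as $\theta_0\to\infty$, and it maps the ball to itself for large $\theta_0$. This gives existence and uniqueness.

The same estimates hold for complex $\zeta_1$ and $\zeta_2$, with the exponential read as a rotation matrix, and for $\ve$ in a complex neighborhood of any positive value, with $\theta$ kept real. The fixed point is thus analytic in $\ve$. So is its continuation by the Cartesian equations of motion.

\paragraph{Excursion map: proof of (C).}

Put $d=\sqrt{2\ell I}\,e^{-i\phi}$. Since $z_*$ is an exact solution, $(I,\phi)$ evolve with the Hamiltonian $\cK/\mu$, where
\[
\cK=\ell^{-1}\big[F(z_*+d,\tau)-F(z_*,\tau)-\nabla_zF(z_*,\tau)\cdot d\,\big].
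\]
In Taylor's formula with integral remainder, the two factors of $d$ cancel $\ell^{-1}$. As $z_*\in\ve\cS$, on any fixed annulus we obtain $\cK\in\cK_0(I,\tau)+\ve\cS$. Here $\cK_0=F_0(2\ell I,\tau)/\ell$ is in $\cS$, and $\partial_I\cK_0$ is bounded below by a positive constant.

We apply canonical averaging\,\cite{akn}. Passing to the action-angle variables of $\cK$ at frozen $\tau$ changes the coordinates by $\ve\cS$. The Hamiltonian becomes $\mu^{-1}\cK_1(I,\tau)+\ve\mu^jf$ with $j=0$, $f\in\cS$ and $\cK_1\in\cK_0+\ve\cS$. Given this form, absorb the $\phi$ average $\bar f$ in $\cK_1$. The generating function $I\phi-\ve\mu^{j+1}\int^\phi(f-\bar f)\,d\phi/\partial_I\cK_1$ then restores the same form with $j+1$ in place of $j$, because $\mu'/\mu\in\cS$. We stop at $j=3$.

Now $I'=O(\mu^3)$, and $\int\mu\,d\tau=O(\ve)$ by Eq.\,(\ref{eq:mu}). The original action therefore varies by $O(\ve)$. Inserting $|z|^2=2\ell I+O(\ve)$ in the shell equation and in Eq.\,(\ref{eq:reduced}) gives Eq.\,(\ref{eq:arc}).

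The linearized equations have the matrix $\mu^{-1}\partial_I^2\cK_1\,{\sf E}+O(\mu^3)$. On the first half of the excursion, the accumulated shear $\Sigma(\tau)=\int_{-\tau_Y}^\tau\mu^{-1}\partial_I^2\cK_1\,d\tau$ is $O(1/\mu(\tau))$ by Eq.\,(\ref{eq:mu}). Conjugation by $1+\Sigma{\sf E}$ turns the remainder into $O(\mu)$, whose integral is $O(\ve)$. The propagator over this half is thus $(1+\Sigma(0){\sf E})(1+O(\ve))$. The second half is treated in the same way, backwards from $\tau_Y$. Including the changes of coordinates,
\[
{\cal T}'=(1+O(\ve))\,\big(1+\Sigma(\tau_Y)\,{\sf E}\big)\,(1+O(\ve)).
\]
Finally, $\Sigma(\tau_Y)/\Lambda=\int_0^\pi\ell^2\,\partial_I^2\cK_0\,d\chi+O(\ve)$ converges to $\Theta=-d^2J/dI^2$, where
\[
J(I)=\int_0^\pi d\chi\int_0^{R_I(\chi)}\frac{R^2\sin\chi}c\,dR,\qquad R_I=\sqrt{1+I^2\sin^2\chi}-I\sin\chi .
\]
The function $J$ is analytic and positive, and tends to zero as $I\to\infty$. It is therefore not affine, and $\Theta$ is not identically zero. This proves (C).

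\begin{thebibliography}{99}
\bibitem{eth} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991); M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
\bibitem{ces} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Commun. Math. Phys. \textbf{388}, 1005 (2021).
\bibitem{biroli} G. Biroli, C. Kollath and A. M. L\"auchli, Phys. Rev. Lett. \textbf{105}, 250401 (2010).
\bibitem{qe} A. I. Shnirelman, Usp. Mat. Nauk \textbf{29}, 181 (1974); B. Helffer, A. Martinez and D. Robert, Commun. Math. Phys. \textbf{109}, 313 (1987); S. Zelditch, J. Funct. Anal. \textbf{140}, 68 (1996).
\bibitem{vikram} A. Vikram, arXiv:2604.02417.
\bibitem{evrard} B. Evrard, A. Qu, J. Dalibard and F. Gerbier, Phys. Rev. Lett. \textbf{126}, 063401 (2021), arXiv:2010.13832.
\bibitem{rautenberg} M. Rautenberg and M. G\"arttner, Phys. Rev. A \textbf{101}, 053604 (2020).
\bibitem{scars} B. Evrard, A. Pizzi, S. I. Mistakidis and C. B. Dag, Phys. Rev. Lett. \textbf{132}, 020401 (2024), arXiv:2306.10411.
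\bibitem{lu} Z. Lu, A. M. Graf, E. J. Heller, J. Keski-Rahkonen and C. B. Dag, arXiv:2501.17856.
\bibitem{mori} T. Mori, Phys. Rev. E \textbf{96}, 012134 (2017).
\bibitem{nakerst} G. Nakerst and M. Haque, Phys. Rev. E \textbf{103}, 042109 (2021).
\bibitem{barnett} R. Barnett, J. D. Sau and S. Das Sarma, Phys. Rev. A \textbf{82}, 031602(R) (2010), arXiv:1003.2634.
\bibitem{chirikov} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{buchner} J. B\"uchner and L. M. Zelenyi, J. Geophys. Res. \textbf{94}, 11821 (1989).
\bibitem{delcourt} D. C. Delcourt, R. F. Martin and F. Alem, Geophys. Res. Lett. \textbf{21}, 1543 (1994).
\bibitem{blumenthal} A. Blumenthal, J. De Simoi and K. Zhang, Commun. Math. Phys. \textbf{374}, 187 (2020), arXiv:1806.06398.
\bibitem{chung} K. L. Chung and W. H. J. Fuchs, Mem. Amer. Math. Soc. \textbf{6}, 1 (1951).
\bibitem{yomdin} J.-P. Fran\c{c}oise and Y. Yomdin, J. Funct. Anal. \textbf{146}, 185 (1997).
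\bibitem{gunning} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables} (Prentice-Hall, 1965), Sec.~II.D.
\bibitem{toeplitz} M. Bordemann, E. Meinrenken and M. Schlichenmaier, Commun. Math. Phys. \textbf{165}, 281 (1994); S. Zelditch, Ann. Inst. Fourier \textbf{47}, 305 (1997).
\bibitem{akn} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, 2006), Chap.~6.
\end{thebibliography}

\end{document}
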